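\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The second-order term for bipartite clique minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(t)$ be the least Hadwiger number that forces a bipartite subgraph with a $K_t$ minor. Wales proved that $f(t)=(1+o(1))t\sqrt{\log_2t}$. We show that $f(t)=t\sqrt{\log_2t}+O(t)$, and that the linear term oscillates: outside a set of logarithmic density zero, $f(t)=t\lceil\sqrt{\log_2t}\,\rceil+o(t)$. We locate each step of this staircase to within a factor $2$ in $t$. We also prove Wales's conjecture that the threshold for topological minors is $(\frac14+o(1))t^2$.
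\end{abstract}

\maketitle

\section{Introduction}

Every graph has a bipartite subgraph containing half of its edges. How much of a clique minor can a bipartite subgraph retain? Let $h(G)$ be the largest $n$ for which $K_n$ is a minor of $G$. Let $f(t)$ be the least $n$ such that every graph with $h(G)\ge n$ has a bipartite subgraph $H$ with $h(H)\ge t$.

Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV} proved that $f(t)=O(t\sqrt{\log t})$, and Hickingbotham and Wood \cite{HW} asked whether this is tight. Wales \cite{Wales} answered their question by showing that $f(t)=(1+o(1))t\sqrt{\log_2t}$. This appears to be the best estimate in the literature.

We show that $f(t)/t$ is asymptotically a staircase. Throughout, $x^+=\max(x,0)$, and the integer $\ell=\ell(t)$ and the number $m_\ell$ are defined by
\[
2^{\ell^2-\ell}\le t<2^{\ell^2+\ell},\qquad m_\ell=(\ln2)\,\ell^3\,2^{\ell^2}.
\]

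\begin{theorem}\label{T:lb}
As $t\to\infty$, we have $f(t)\ge \ell t+(t-2m_\ell)^+-o(t)$.
\end{theorem}

\begin{theorem}\label{T:ub}
As $t\to\infty$, we have $f(t)\le \ell t+(t-m_\ell)^++o(t)$.
\end{theorem}

Thus $f(t)=\ell t+o(t)$ when $t\le m_\ell$, and $f(t)=(\ell+1)t+o(t)$ when $t/m_\ell\to\infty$. Since $\sqrt{\log_2t}=\ell+o(1)$ for $2^{\ell^2}\le t\le\ell^42^{\ell^2}$, we obtain the following.

\begin{corollary}
We have $f(t)=t\sqrt{\log_2t}+O(t)$, and the set of limit points of $f(t)/t-\sqrt{\log_2t}$ is exactly $[0,1]$. Moreover,
\[
f(t)=t\big\lceil\sqrt{\log_2t}\,\big\rceil+o(t)
\]
outside the intervals $(2^{\ell^2},\ell^42^{\ell^2})$, whose union has logarithmic density zero.
\end{corollary}

Theorem~\ref{T:lb} comes from a closer analysis of Wales's random construction. The main work is Theorem~\ref{T:ub}, where we cannot afford to waste even one vertex per branch set. In particular, connecting the branch sets afterwards through a reserved set, as in \cite{Wales}, is too expensive.

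Our results do not determine $f(t)$ to within $o(t)$ when $t/m_\ell$ tends to a constant greater than $1$. The factor $2$ between the theorems is the usual gap between a first moment bound and a random greedy construction. An analogous gap is open for independent sets in triangle-free graphs and in graphs of small codegree \cite{Shearer,CJMS}. We expect Theorem~\ref{T:lb} to be tight.

Define $f_{\rm top}(t)$ in the same way as $f(t)$, with topological minors in place of minors. Wales \cite{Wales} proved that $\frac14t^2\le f_{\rm top}(t)\le(\frac12+o(1))t^2$, improving an upper bound from \cite{HW}, and conjectured that $\frac14$ is the correct constant. We confirm this.

\begin{theorem}\label{T:top}
We have $f_{\rm top}(t)=(\frac14+o(1))t^2$.
\end{theorem}

\section{Signed complete graphs}

We use the language of signed graphs \cite{Harary}. It is equivalent to the red--blue framework of \cite{Wales}, and Lemmas~\ref{L:red} and~\ref{L:tri} are versions of lemmas from that paper.

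\begin{definition}
Let $|V|=n$. Each $v\in V$ has two \emph{signings} $+v$ and $-v$, which are the \emph{signed vertices over $v$}. A \emph{signed $K_n$} is a symmetric $\pm1$-valued function $s$ on pairs of signed vertices, with $s(x,x)=1$ and $s(-x,y)=-s(x,y)$. We say that $x,y$ are \emph{linked} if $s(x,y)=1$.

A \emph{part} is a nonempty tuple of signed vertices, over distinct vertices, which is connected by links. A \emph{$K_t$ model} consists of $t$ parts, over disjoint sets of vertices, with a link between every two parts.
\end{definition}

\begin{lemma}\label{L:red}
For $t\ge4$, $f(t)$ is the least $n$ such that every signed $K_n$ has a $K_t$ model.
\end{lemma}

\begin{proof}
If $h(G)\ge n$, take $n$ disjoint trees in $G$ and one edge between each two. Regard the two proper $2$-colourings of a tree as its signings, and link colourings of two trees if they properly colour the edge between them. A $K_t$ model gives a properly $2$-coloured subgraph of $G$ with a $K_t$ minor.

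Conversely, given $s$, form $G$ from $K_n$ by subdividing $uv$ once whenever $s(+u,+v)=1$. A proper $2$-colouring of a spanning bipartite subgraph $H$ gives a signing of $V$, and the path replacing $uv$ can lie in $H$ only if its ends are linked. For $t\ge4$, a $K_t$ minor survives deleting vertices of degree at most $1$ and suppressing vertices of degree $2$. So a $K_t$ minor in $H$ gives a $K_t$ model.
\end{proof}

Call a triangle $abc$ \emph{odd} if $s(a,b)s(b,c)s(c,a)=-1$. This does not depend on how its vertices are signed.

\begin{lemma}\label{L:tri}
A set containing no odd triangle has a signing in which all pairs are linked. Any two signed vertices $x,y$ are joined by a path of links whose interior lies in a suitable signing of any given odd triangle.
\end{lemma}

\begin{proof}
For the first statement, sign every vertex so that it is linked to one fixed signed vertex of the set. For the second, sign the triangle so that all three vertices are linked to $x$. We are done if one of them is linked to $y$. Otherwise choose two of them, $a$ and $b$, which are not linked, and use the path $x,a,-b,y$.
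\end{proof}

For a tuple $A$ of signed vertices, let $N(A)$ be the set of signed vertices linked to no entry of $A$, and let $\mu(A)=|N(A)|/2n$. Commas denote concatenation of tuples. Since $N(x)$ and $N(-x)$ are complementary,
\begin{equation}\label{E:add}
\mu(A)=\mu(A,x)+\mu(A,-x).
\end{equation}
In particular, the mean of $\mu$ over the signings of any $k$-tuple of vertices is $2^{-k}$. Two tuples $U,W$ \emph{clash} if there is no link between them, that is, if all entries of $W$ lie in $N(U)$.

We will also use the following energy increment argument.

\begin{lemma}\label{L:energy}
Let $0<\delta,\theta\le\frac12$, and let $(f_x)_{x\in S}$ be a nonempty finite family in the unit ball of a real inner product space. There are a set $S'\subseteq S$ with $|S'|\ge(\delta\theta/2)^{1+1/\theta}|S|$ and a convex combination $a$ of the $f_x$ with the following property. For every $F$ in the unit ball, fewer than $\delta|S'|$ elements $x\in S'$ satisfy $\langle f_x-a,F\rangle>\sqrt{3\theta}$.
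\end{lemma}

\begin{proof}
Let $\beta=\delta\theta/2$, and write $b(R)$ for the mean of $f_x$ over $R$. Choose a nonempty $S_0\subseteq S$ maximising $\|b(S_0)\|^2+\theta\log_{1/\beta}|S_0|$. Comparison with $S$ gives $|S_0|\ge\beta^{1/\theta}|S|$. Put
\[
a=b(S_0),\qquad S'=\{x\in S_0:\langle f_x,a\rangle\ge\|a\|^2-\theta\}.
\]
On $S_0$ these inner products are at most $1$ and have mean $\|a\|^2$, so $|S'|\ge\theta|S_0|/2$.

If $R\subseteq S'$ and $|R|\ge\delta|S'|$, then maximality gives $\|b(R)\|^2\le\|a\|^2+\theta$. Also $\langle b(R),a\rangle\ge\|a\|^2-\theta$, so $\|b(R)-a\|^2\le3\theta$. Hence some $x\in R$ has $\langle f_x-a,F\rangle\le\sqrt{3\theta}$.
\end{proof}

\section{Proof of Theorem \ref{T:lb}}

We apply the first moment argument of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} separately to each size of part. Let $n=(\ell+1)t$, and choose the values $s(+u,+v)$ independently and uniformly for the pairs of distinct vertices. For $1\le j\le\ell$, put
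\[
a_j=\big\lceil2^{j^2+1}(j\ln(2n)+1)\big\rceil+1.
\]
Consider $a_j$ tuples of length at most $j$ over disjoint sets of vertices. Each two clash with probability at least $2^{-j^2}$, independently. So the expected number of such families with no clash is at most
\[
(2n)^{ja_j}\exp\Big(-2^{-j^2}\binom{a_j}2\Big)\le e^{-a_j}\le e^{-j},
\]
where we identify tuples with the same set of entries. These bounds sum to less than $1$, so we can fix $s$ with no such family for any $j$.

Now every $K_t$ model has at least $(t-a_j)^+$ parts of size greater than $j$. It therefore uses at least $t+\sum_{j=1}^\ell(t-a_j)^+$ vertices. Restricting $s$ to a smaller set and applying Lemma~\ref{L:red} shows that $f(t)$ is at least this number. Finally,
\[
\sum_{j<\ell}a_j=O(\ell^32^{\ell^2-2\ell})=o(t),\qquad a_\ell=(2+o(1))m_\ell,
\]
and the theorem follows. \qed

\section{Proof of Theorem \ref{T:ub}}

Fix $0<\eps<10^{-3}$ and let $t$ be large. Implicit constants may depend on $\eps$. Put
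\[
n=\big\lceil\ell t+(t-m_\ell)^++30\sqrt\eps\,t\big\rceil,\qquad q=2^{-\ell},
\]
so that $\log_2n=\ell^2+O(\ell)$. Suppose for a contradiction that some signed $K_n$ has no $K_t$ model.

As in Thomason's work \cite{Thomason}, we look for random parts with small non-neighbourhoods. We first build a fractional model from parts of size $\ell$ and $\ell+1$. We then round it to a model with almost $t$ parts, and finish greedily. The obstacle to rounding is that many parts may have nearly the same non-neighbourhood. We will show that such parts can be exchanged for others which hardly ever clash.

\subsection{Connectivity and completion}

We use Thomason's theorem \cite{Thomason} that a graph with no $K_t$ minor has average degree at most $(0.638\ldots+o(1))t\sqrt{\ln t}$. This bound is less than $0.54n$.

\begin{lemma}\label{L:conn}
For $\ell-2\le k\le\ell+1$, a uniformly random $k$-tuple of signed vertices is a part with probability $1-e^{-\Omega(\ell)}$.
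\end{lemma}

\begin{proof}
Fix $v$, and sign all vertices so that they are linked to $+v$. The graph of links has no $K_t$ minor, so its average degree is below $0.54n$. Each unlinked pair forms an odd triangle with $v$. Thus three random vertices form an odd triangle with probability at least $0.4$. By Lemma~\ref{L:tri}, three random signed vertices connect any two given ones with probability at least $1/20$. The failure probability is therefore at most $k^2(0.95)^{\lfloor(k-2)/3\rfloor}+k^2/n$.
\end{proof}

\begin{lemma}\label{L:finish}
Let $\eps t\le r\le t$. Suppose that a $K_{t-r}$ model leaves at least $r\ell+13\sqrt{rt}$ vertices unused, and that all its parts have $\mu\le2q$. Then there is a $K_t$ model.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:tri} we may assume that any $t$ vertices contain an odd triangle. So we can reserve $r$ disjoint odd triangles among the unused vertices. Let
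\[
h_j=\lceil\log_2\min(t/j,\ell^2)\rceil,\qquad k_j=\ell+h_j+5.
\]
For $j=r,\dots,1$ we add a part with $\mu\le2q$, using $k_j$ unreserved vertices and one triangle.

Since $h_j\le2\sqrt{t/j}$, we have $4r+\sum_{j\le r}k_j\le r\ell+13\sqrt{rt}$. So at step $j$ the set $X$ of unused, unreserved vertices satisfies $|X|\ge r+j\ell\ge2^{-h_j-1}n$. Let $W$ be a uniformly random $k_j$-tuple of signed vertices over $X$. Its vertices are distinct with probability $1-o(1)$, and Markov's inequality gives $\P(\mu(W)>2q)\le1/64$. It clashes with an existing part with probability at most
\[
t\,(2^{h_j+1}\cdot2q)^{k_j}=t\,2^{-\ell^2-3\ell+O(\log^2\ell)}=o(1).
\]

Among any three signed vertices there are two, $x$ and $y$, with $s(x,+v)=s(y,+v)$ for at least a third of all $v\in X$. A random signed vertex over $X$ is linked to both with probability at least $1/6$. Hence $W$ has three or more components with probability at most $k_j^3(5/6)^{k_j-3}=o(1)$.

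Choose $W$ avoiding all these bad events. If it has two components, join them through a reserved triangle. This does not increase $\mu$.
\end{proof}

\subsection{Rounding}

The next lemma finds a conflict-free matching, in the sense of \cite{DP,GJKKL}, with growing uniformity. The process rescales by observed probabilities, an idea of Blikstad, Svensson, Vintan and Wajc \cite{BSVW}. The use of small codegrees and of upper tails alone follows Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}.

\begin{lemma}\label{L:round}
Let $W_1,\dots,W_L$ be nonempty subsets of $V$ of size at most $\ell+1$, where $L\le n^{O(\ell)}$. Give them weights $\lambda_i\ge0$, and write $\lambda(J)=\sum_{j\in J}\lambda_j$. For $v\in V$ let $K_v=\{i:v\in W_i\}$, and for each index $i$ let $K_i\subseteq\{1,\dots,i-1\}$. Suppose that for all $i$ and all distinct $u,v\in V$:
\begin{enumerate}
\item[(a)] $\lambda(K_v)\le1-\eps$ and $\lambda(K_u\cap K_v)\le n^{-\eps/5}$;
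\item[(b)] $\lambda(K_i)\le(1-\eps)\ell\ln n$ and $\lambda(K_i\cap K_v)\le\ell^{-20}$;
\item[(c)] the indices $j$ with $\lambda(K_i\cap K_j)>\ell^{-20}$ have total weight at most $n^{-(1-\eps/3)\ell}$.
\end{enumerate}
Then there is a random set $I$ of indices such that the $W_i$ with $i\in I$ are disjoint, $I\cap K_i=\emptyset$ for all $i\in I$, and $\P(i\in I)=(1+o(1))\lambda_i$ uniformly in $i$.
\end{lemma}

\begin{proof}
By splitting each index into $n^\ell$ consecutive copies, we may assume that $\lambda_i\le n^{-\ell}$. Call $i,j$ \emph{twins} if $i=j$ or $\lambda(K_i\cap K_j)>\ell^{-20}$. The twins of an index have total weight at most $2n^{-(1-\eps/3)\ell}$.

An \emph{object} is a vertex or an index, and we put $A_i=W_i\cup\{i\}$. A \emph{test} is a set $S$ consisting of one object, or of two objects which are not twins. Let $K_S=\bigcap_{a\in S}K_a$. Let $b_S$ equal $1-\eps$ for a vertex, $(1-\eps)\ell\ln n$ for an index, and $\ell^{-12}$ for a pair. Thus $\lambda(K_S)\le b_S$.

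For $i=1,\dots,L$ in turn, put $i$ in $I$ with a probability $p_i$ depending on the past, and let $\xi_i$ be the indicator of this event. Define
\[
M_a(i)=\prod_{j\in K_a,\ j<i}\frac{1-\xi_j}{1-p_j},\qquad
X_S(i)=\sum_{j\in K_S,\ j\le i}\lambda_j\prod_{a\in A_j\setminus S}M_a(j).
\]
Both are known before step $i$. Let $\tau$ be the first $i$ for which $X_S(i)>(1+\eps/4)b_S$ for some test $S$, with $\tau=\infty$ if there is none. Set
\[
p_i=\lambda_i\prod_{a\in A_i}M_a(i)\quad\text{for }i<\tau,\qquad p_i=0\quad\text{for }i\ge\tau.
\]
The factors $1-\xi_j$ ensure that $I$ has the two required disjointness properties.

Put $\Lambda=2/\eps$ and $\Lambda'=n^{(1-2\eps/3)\ell}$. We check by induction on $i$ that
\begin{equation}\label{E:bounds}
M_v(i)\le\Lambda\ \text{ for vertices }v,\qquad M_h(i)\le\Lambda'\ \text{ for indices }h,\qquad p_i\le1/n.
\end{equation}
While $v$ remains unused, a step $j<\tau$ decreases $1/M_v$ by exactly $X_{\{v\}}(j)-X_{\{v\}}(j-1)$. So $1/M_v\ge1-(1+\eps/4)(1-\eps)\ge\eps/2$ unless $M_v=0$. For an index $h$, the stopping rule gives $\sum_{j\in K_h}p_j\le(1-3\eps/4)\ell\ln n$, which yields the second bound. Then $p_i\le n^{-\ell}\Lambda^{\ell+1}\Lambda'\le1/n$. The stopping rule now also gives
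\begin{equation}\label{E:pair}
\sum_{j\in K_S}p_j\le2\Lambda^2\ell^{-12}\qquad\text{for every test $S$ of size two.}
\end{equation}

Let $B$ be a set of at most $2\ell^5$ objects, no two of which are twins, and fix a time $i_a$ for each $a\in B$. We claim that
\begin{equation}\label{E:prod}
\E\prod_{a\in B}M_a(i_a)=1+o(1).
\end{equation}
Let $r_j$ count the $a\in B$ with $j\in K_a$ and $j<i_a$. The product equals
\[
\prod_{j:\,r_j\ge1}\frac{1-\xi_j}{1-p_j}\ \cdot\prod_{j:\,r_j\ge1}(1-p_j)^{1-r_j}.
\]
The first factor is the final value of a martingale with mean $1$. The second lies between $1$ and $\exp(2\sum_j\binom{r_j}2p_j)$, which is $\exp(O(\ell^{-2}))$ by \eqref{E:pair}. This proves \eqref{E:prod}.

Now fix a test $S$, let $k=\ell^4$, and expand $X_S(L)^k$ as a sum over $j_1,\dots,j_k\in K_S$. In the term belonging to $j_r$, replace $M_v(j_r)$ by $\Lambda$ for each $v$ in
\[
Y=(W_{j_1}\cup\dots\cup W_{j_{r-1}})\setminus S.
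\]
Also replace $M_{j_r}(j_r)$ by $\Lambda'$ if $j_r$ is a twin of one of $j_1,\dots,j_{r-1}$. By \eqref{E:prod}, the product of all remaining random factors has mean at most $2$. Given $j_1,\dots,j_{r-1}$, the sum over $j_r$ of $\lambda_{j_r}$ times its replaced factors is at most
\[
b_S+\Lambda|Y|\ell^{-20}+\Lambda^{\ell+1}|Y|^2n^{-\eps/5}+2k\Lambda^{\ell+1}\Lambda'n^{-(1-\eps/3)\ell}=(1+o(1))b_S.
\]
The first three terms cover non-twins meeting $Y$ in no vertex, one vertex and at least two vertices, and the last covers twins. Hence $\E X_S(L)^k\le2((1+o(1))b_S)^k$.

There are $e^{O(\ell^3)}$ tests, so Markov's inequality gives $\P(\tau<\infty)=e^{-\Omega(\ell^4)}$. On the other hand $\prod_{a\in A_i}M_a(i)\le e^{O(\ell^3)}$ by \eqref{E:bounds}. Applying \eqref{E:prod} with $B=A_i$ now gives $\E p_i=(1+o(1))\lambda_i$.
\end{proof}

\subsection{A fractional model}

Put
\[
T_1=(1-3\eps)\min(t,m_\ell),\qquad T_2=(1-3\eps)(t-m_\ell)^+.
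\]
Then
\begin{equation}\label{E:T}
T_1+T_2=(1-3\eps)t,\qquad T_1q^\ell\le(1-3\eps)\ell^3\ln2,\qquad tq^{\ell+1}\le1.
\end{equation}
We define a random \emph{short} tuple of length $\ell$ and a random \emph{long} tuple of length $\ell+1$. The weight of a tuple is its probability multiplied by $T_1$ or $T_2$ respectively. Along the way we discard weight $o(t)$.

Say that a weighted family of $k$-tuples has \emph{density at most $D$} if each tuple has weight at most $D(2n)^{-k}$. In such a family,
\begin{equation}\label{E:dens}
\text{the tuples clashing with $U$ have total weight at most }D\mu(U)^k.
\end{equation}

Choose $v_1,\dots,v_{\ell+1}\in V$ independently and uniformly. By Markov's inequality, at least a quarter of the signings of this tuple have $\mu\le2q/3$. The long tuple is a uniformly random one of these. So long tuples have density at most $4T_2$.

To define the short tuple, let $\mathbf v=(v_1,\dots,v_\ell)$ and $\mathbf v^*=(v_1,\dots,v_{\ell-1},v_{\ell+1})$. For a signing $W$ of $\mathbf v$, put
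\[
g(W)=c(\mathbf v)\big(\ell+1-\ell\mu(W)/q\big)^+,
\]
where $c(\mathbf v)$ is chosen so that $g$ has mean $1$ over these signings. As $\mu$ has mean $q$, we have $c(\mathbf v)\le1$. Using the AM--GM inequality for the middle assertion,
\begin{equation}\label{E:g}
g(W)\le\ell+1,\qquad g(W)\mu(W)^\ell\le q^\ell,\qquad \mu(W)\le(1+1/\ell)q\ \text{ if }g(W)>0.
\end{equation}
Choose a signing $W=(w_1,\dots,w_\ell)$ of $\mathbf v$ with probability $2^{-\ell}g(W)$, independently of $v_{\ell+1}$. Let $A=(w_1,\dots,w_{\ell-3})$, and call $\omega=(W,v_{\ell+1})$ the \emph{outcome}. Depending on $\omega$, the short tuple will be of one of three types.

\medskip\noindent\textbf{Light tuples.}
Call a signed $\ell$-tuple \emph{light} if it has $\mu\le(1-\ell^{-2/3})q$. Call an unsigned $\ell$-tuple \emph{uneven} if a proportion at least $\ell^{-2}$ of its signings are light. If $\mathbf v$ or $\mathbf v^*$ is uneven, output a uniformly random light signing of it, preferring $\mathbf v$. These outputs have density at most $2\ell^2T_1$.

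Suppose that neither is uneven. Discard the outcome if $W$ is light, or if $\mu(A,z)>4.004q$ for a signing $z$ of $v_{\ell+1}$. The first event has probability at most $(\ell+1)\ell^{-2}$. For the second, a uniform signing $W^*$ of $\mathbf v^*$ satisfies
\[
\E(\mu(W^*)/q-1)^+=\E(1-\mu(W^*)/q)^+\le2\ell^{-2/3}.
\]
By \eqref{E:add}, $\mu(A,z)/4$ is the mean of $\mu(W^*)$ over the signings extending $(A,z)$. By the inequalities of Jensen and Markov, the second event therefore occurs for a proportion $O(\ell^{-2/3})$ of the signings $W$. Since $g(W)\le1+\ell^{1/3}$ unless $W$ is light, we discard probability $O(\ell^{-1/3})$ in all.

\medskip\noindent\textbf{Modified and plain tuples.}
We go through the remaining possible outcomes in a fixed order and specify the output for each. Some outputs will contain two \emph{extra} entries. The \emph{extra load} of a vertex is the total weight with which it has occurred in an extra entry so far. Let $Z$ be the current set of vertices with extra load at least $\eps$. The extra loads sum to at most $2t$, and one outcome contributes $o(1)$. So at all times $|Z|=O(n/\ell)$ and every extra load is at most $\eps+o(1)$.

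Consider an outcome $\omega$. For each signing $z$ of $v_{\ell+1}$ with $\mu(W,z)\ge q/20$, let $S_z$ be the set of signed vertices $x$, not over $Z$, such that
\begin{equation}\label{E:pool}
x,-x\notin N(A,z)\qquad\text{and}\qquad\mu(W,z,-x)\le\mu(W,z)/8.
\end{equation}
If no such $z$ has $|S_z|\ge n^{\eps/4}$, output $W$ and call it \emph{plain}. By \eqref{E:g}, plain tuples have density at most $(\ell+1)T_1$.

Otherwise fix such a $z$, and call $B=(A,z)$ the \emph{core} of $\omega$. For $x\in S_z$ let $f_x$ be the indicator of $N(x)$, viewed in $L^2(N(B))$ with the uniform probability measure. Apply Lemma~\ref{L:energy} with $\delta=2^{-5\ell}$ and $\theta=\ell^{-1/2}$. This gives a function $a$ and a set $S'$ with
\[
|S'|\ge2^{-O(\ell^{3/2})}|S_z|\ge n^{\eps/4-o(1)}.
\]
Output the \emph{modified} tuple $(B,x_1,-x_2)$, where the extra entries $x_1,x_2$ are independent and uniform in $S'$. The cores, as a weighted family of $(\ell-2)$-tuples, have density at most $2(\ell+1)T_1$.

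From now on $Z$ denotes the final set, which is not random. Let $S(W)$ be the set of signed vertices $x$, not over $Z$, with $\mu(W,-x)\le q/200$.

\begin{clm}\label{C:plain}
The probability that the output is plain and $|S(W)|\ge2n^{\eps/4}$ is at most $\ell^{-1/2}$.
\end{clm}

\begin{proof}
Given $W$, call a vertex \emph{lopsided} if it has a signing $x$ with $\mu(W,-x)<q/20$. Suppose that the event in the claim occurs.

If $v_{\ell+1}$ is not lopsided, then $S_z$ is defined for both of its signings $z$. Each $x\in S(W)$ lies in $S_z$ for the signing with $s(x,z)=-s(x,w_1)$. So some $|S_z|\ge n^{\eps/4}$, a contradiction.

If at least $n/\sqrt\ell$ vertices are lopsided, choose $z$ with $\mu(W,z)\ge\mu(W)/2\ge0.4q$. All but $|Z|+|N(A,z)|=O(n/\ell)$ of the lopsided vertices then have a signing in $S_z$, again a contradiction.

Thus fewer than $n/\sqrt\ell$ vertices are lopsided, and $v_{\ell+1}$ is one of them. Since $v_{\ell+1}$ is independent of $W$, the claim follows.
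\end{proof}

\begin{clm}\label{C:mod}
Fix an outcome with a modified output, and let $x_1,\dots,x_4$ be independent and uniform in $S'$. With probability at least $1-6\cdot2^{-5\ell}$,
\[
\mu(B,x_1,-x_2)\le0.996q\qquad\text{and}\qquad\mu(B,x_1,-x_2,x_3,-x_4)\le0.996q/4.
\]
\end{clm}

\begin{proof}
We integrate with respect to the uniform probability measure on all signed vertices. The function $a$ takes values in $[0,1]$, and \eqref{E:pool} gives $\int_{N(W,z)}(1-a)\le\mu(W,z)/8$. As $N(W,z)\subseteq N(B)$,
\[
\int_{N(B)}a(1-a)\le\frac{\mu(B)-\mu(W,z)}4+\frac{\mu(W,z)}8\le1.001q-\frac q{160}<0.995q.
\]
It follows that $\int_{N(B)}a^2(1-a)^2<0.995q/4$.

The quantities in the claim are the integrals over $N(B)$ of $f_{x_1}(1-f_{x_2})$ and $f_{x_1}(1-f_{x_2})f_{x_3}(1-f_{x_4})$. Replace the functions $f_{x_i}$ by $a$ one at a time. Each replacement decreases the integral by $\mu(B)\langle f_{x_i}-a,F\rangle$, where $|F|\le1$ and $F$ does not depend on $x_i$. Except with probability $2^{-5\ell}$, this is at most $\mu(B)\sqrt{3\theta}=o(q)$. There are six replacements in all.
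\end{proof}

We now discard:
\begin{itemize}
\item plain tuples $W$ with $|S(W)|\ge2n^{\eps/4}$, or with more than $\sqrt\ell$ entries over $Z$;
\item modified tuples with $\mu>0.996q$;
\item all tuples which are not parts.
\end{itemize}
The first two steps lose weight $o(t)$, by the two claims and because $\mathbf v$ has $O(1)$ entries in $Z$ on average. For the third, Lemma~\ref{L:conn} and the density bounds deal with long, light and plain tuples, and with cores. If a core is a part, then by \eqref{E:pool} so is the modified tuple, unless an extra entry repeats a vertex. This has probability $O(\ell/|S'|)=o(1)$.

\begin{clm}\label{C:clash}
Summed over all clashing pairs of tuples which are not both plain, the product of the two weights is $O(\ell^{-22}t)$.
\end{clm}

\begin{proof}
We use \eqref{E:T} and \eqref{E:dens}. Pairs of long tuples contribute at most $4t^2(2q/3)^{\ell+1}\le4t(2/3)^\ell$. Pairs of a short and a long tuple contribute at most
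\[
4tT_1\big((1+1/\ell)q\big)^{\ell+1}=O(\ell^32^{-\ell}t).
\]
Light and modified tuples have $\mu\le(1-\ell^{-2/3})q$. So their clashes with light or plain tuples contribute $O(\ell^5e^{-\ell^{1/3}}t)$.

It remains to consider two modified tuples. For outcomes $\omega,\omega'$ with cores $B,B'$, let $\alpha(\omega,\omega')$ be the probability that the output of $\omega$ clashes with $B'$. The two outputs are chosen independently, so they clash with probability at most
\[
\alpha(\omega,\omega')\,\alpha(\omega',\omega)\le\tfrac12\alpha(\omega,\omega')^2+\tfrac12\alpha(\omega',\omega)^2.
\]
Now $\alpha(\omega,\omega')^2$ is the probability that $(B,x_1,-x_2,x_3,-x_4)$ clashes with $B'$. By \eqref{E:dens} for cores, its weighted sum over $\omega'$ is at most
\[
2(\ell+1)T_1\,\E\,\mu(B,x_1,-x_2,x_3,-x_4)^{\ell-2}.
\]
By Claim~\ref{C:mod} and the identity $(q/4)^{\ell-2}=16q^\ell$, this expectation is at most
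\[
(0.996q/4)^{\ell-2}+6\cdot2^{-5\ell}(5q)^{\ell-2}=O(0.996^\ell q^\ell).
\]
Summing over $\omega$, these pairs contribute $O(\ell^4\,0.996^\ell\,t)$.
\end{proof}

Finally, discard every tuple whose partners in the pairs of Claim~\ref{C:clash} have total weight greater than $\ell^{-21}$. This loses weight $O(t/\ell)$. The remaining weight is $(1-3\eps-o(1))t$, and every remaining tuple is a part with $\mu\le2q$.

\subsection{Completing the proof}

List the remaining tuples, keeping different types separate, so that the plain tuples appear in nondecreasing order of $g$. Let $W_i$ be the vertex set of the $i$th tuple, let $\lambda_i$ be its weight, and let $K_i$ index the earlier tuples which clash with it. We verify the conditions of Lemma~\ref{L:round}.

(a) Even before any discarding, the tuples using a vertex $v$ have weight at most
\[
(T_1+T_2)(\ell+1)/n+\eps+o(1)\le1-\eps.
\]
The weight with which both $u$ and $v$ occur among $v_1,\dots,v_{\ell+1}$ is at most $t(\ell+1)^2/n^2$. Given the outcome and all other entries, an extra entry lies over a specified vertex with probability at most $2/|S'|$. Hence $\lambda(K_u\cap K_v)\le n^{-\eps/4+o(1)}$.

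(b) If the $i$th tuple is not plain, then $\lambda(K_i)\le\ell^{-21}$. Suppose that it is a plain tuple $W$. By our ordering, the earlier plain tuples have density at most $g(W)T_1$. So \eqref{E:T}, \eqref{E:dens} and \eqref{E:g} give
\[
\lambda(K_i)\le T_1g(W)\mu(W)^\ell+\ell^{-21}\le T_1q^\ell+\ell^{-21}\le(1-\eps)\ell\ln n.
\]
Similarly,
\[
\lambda(K_i\cap K_v)\le(\ell+1)T_1\frac\ell n\,\mu(W)^{\ell-1}+\ell^{-21}\le\frac{2^{O(\ell)}}n+\ell^{-21}\le\ell^{-20}.
\]

(c) Suppose that $\lambda(K_i\cap K_j)>\ell^{-20}$. Then the $i$th and $j$th tuples are plain, say $W$ and $W'$, and
\[
(\ell+1)T_1\,\mu(W,W')^\ell\ge\ell^{-20}-\ell^{-21}.
\]
By \eqref{E:T}, this forces $\mu(W,W')\ge0.999q$. So every entry $x$ of $W'$ satisfies $\mu(W,-x)\le\mu(W)-\mu(W,W')\le q/200$. Hence at least $\ell-\sqrt\ell$ entries of $W'$ lie in $S(W)$. For fixed $W$, the total weight of such $W'$ is at most
\[
(\ell+1)T_1\,2^\ell\big(n^{\eps/4-1}\big)^{\ell-\sqrt\ell}\le n^{-(1-\eps/3)\ell}.
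\]

Lemma~\ref{L:round} now gives a random model with $|I|$ parts. By assumption $|I|<t$, and $\E|I|=(1-3\eps-o(1))t$. The number $t'$ of long parts satisfies $\E t'\le(1+o(1))T_2\le(t-m_\ell)^+$. Put $r=\max(t-|I|,\lceil\eps t\rceil)$, so that $\E r\le5\eps t$. Since $13\sqrt5<30$, Jensen's inequality shows that for some choice of $I$,
\[
t'+13\sqrt{rt}\le(t-m_\ell)^++30\sqrt\eps\,t.
\]
Keep $t-r$ of these parts. They leave at least $n-\ell(t-r)-t'\ge r\ell+13\sqrt{rt}$ vertices unused. So Lemma~\ref{L:finish} gives a $K_t$ model, a contradiction. Hence $f(t)\le n$ by Lemma~\ref{L:red}, and as $\eps$ was arbitrary the theorem follows. \qed

\section{Topological minors}

\begin{proof}[Proof of Theorem \ref{T:top}]
The bound $f_{\rm top}(t)\ge t^2/4$ is proved in \cite{Wales}. For the upper bound, fix $0<\eps<1/10$, let $t$ be large, and consider a subdivision of $K_n$ with $n=\lceil(\frac14+3\eps)t^2\rceil$. Regard the two colours of a branch vertex as its signings. Link two signed vertices if their colours extend to a proper $2$-colouring of the path between them. It suffices to find a subdivision of $K_t$ made of links, with all its signed vertices over distinct vertices. Suppose that there is none.

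By Lemma~\ref{L:tri}, any $t$ vertices contain an odd triangle. Reserve $\lceil\eps t^2/2\rceil$ disjoint odd triangles. The set $R$ of other vertices satisfies $(\frac14+\eps)t^2+t\le|R|\le t^2$. Associate with each signed vertex $x$ the function $f_x(v)=s(x,+v)$. This is a unit vector in $L^2(R)$ with the uniform probability measure. Say that $x,y$ are \emph{opposite on $Y\subseteq R$} if $f_x=-f_y$ on $Y$.

\begin{clm}\label{C:opp}
Let $T$ be a signing of $t$ vertices of $R$ with at most $t^2/4$ unlinked pairs. Then there is a set $Y$ of at least $\eps t^2$ other vertices of $R$ on which more than $\eps t^2/2$ of these unlinked pairs are opposite.
\end{clm}

To see this, take the unlinked pairs $x,y$ in turn. Whenever some unused $v\in R$ has $f_x(v)=f_y(v)$, join $x$ to $y$ through the appropriate signing of $v$. The set $Y$ of vertices left unused has size at least $\eps t^2$, and every pair that was not joined is opposite on $Y$. If there were at most $\eps t^2/2$ such pairs, we could join them through the reserved triangles. This proves the claim.

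We next find two large sets which are completely linked to each other. Let $K$ be a large constant depending on $\eps$, and take $K$ disjoint $t$-subsets of $R$. By averaging, each has a signing $T_i$ with at most $t^2/4$ unlinked pairs. Let $Y_i$ be given by Claim~\ref{C:opp}. Some member of $T_i$ is opposite on $Y_i$ to at least $\eps t$ others. These form a set $T_i'$ whose functions $f_x$ all agree on $Y_i$.

At least $\eps|R|/2$ vertices lie in at least $\eps K/2$ of the sets $Y_i$. Classify these vertices $v$ by which $Y_i$ contain them and, for each such $i$, by the value of $f_x(v)$ for $x\in T_i'$. Let $Q_2$ be a largest class, signed positively, so that $|Q_2|\ge\eps3^{-K}|R|/2$. After negating some of the corresponding sets $T_i'$, their union $Q_1$ is completely linked to $Q_2$. The sets $Q_1,Q_2$ lie over disjoint sets of vertices, and both have size at least $\eps^2Kt/2$.

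Apply Lemma~\ref{L:energy} to $(f_x)_{x\in Q_1}$ with $\delta=\theta=\eps^8$. If $K$ is large enough, the resulting set $S'$ has at least $t$ elements. Taking $F=(f_y-a)/2$ shows that the mean of $\langle f_x-a,f_y-a\rangle^+$ over $x,y\in S'$ is at most $2\sqrt{3\theta}+4\theta\le4\eps^4$. By averaging, some $P_1\subseteq S'$ of size $\lceil t/2\rceil$ satisfies
\[
\sum_{x,y\in P_1}\langle f_x-a,f_y-a\rangle^+\le4\eps^4|P_1|^2+4|P_1|\le2\eps^4t^2.
\]
So for every $C\subseteq P_1$ with $|C|\ge\eps t/2$, the mean of $f_x$ over $C$ is within distance $\sqrt8\,\eps$ of $a$.

Let $Y\subseteq R$ be any set of size at least $\eps t^2$, and partition $P_1$ according to the restriction of $f_x$ to $Y$. The means of two opposite classes are at distance at least $2\sqrt\eps>2\sqrt8\,\eps$. So one of the two classes has fewer than $\eps t/2$ elements. It follows that at most $\eps t|P_1|/2$ pairs in $P_1$ are opposite on $Y$.

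Choose $P_2\subseteq Q_2$ of size $\lfloor t/2\rfloor$ in the same way, and let $T=P_1\cup P_2$. Every unlinked pair of $T$ lies inside $P_1$ or inside $P_2$. So there are at most $t^2/4$ unlinked pairs, and at most $\eps t^2/2$ of them are opposite on any one set of size at least $\eps t^2$. This contradicts Claim~\ref{C:opp}.
\end{proof}

\end{document}
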